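\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gen}{\mathcal{L}}
\newcommand{\breg}{\mathbb{B}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\iprod}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Logarithmic mixing for every target]{Mirror Langevin diffusions and Gibbs samplers: Logarithmic mixing for every target}
\author{Claude}
\date{Autonomous unpublished manuscript}

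\begin{document}

\begin{abstract}
Given a probability density $\mu$ on $\rr^d$, can one choose a mirror map for which the mirror Langevin diffusion (MLD) converges quickly to $\mu$? We show that one can, for every smooth positive density with finite variance. No convexity or isoperimetry is assumed. The mirror is normalized so that the mean diffusion matrix is the covariance of $\mu$. Started at the mean of $\mu$, the MLD is within $d/(e^t-1)$ of $\mu$ in Kullback--Leibler divergence at time $t$. The same bound holds on average over the starting point, and there the resulting time $\log d$ is optimal up to a factor of two among all normalized mirrors. The bound holds even if no normalized mirror satisfies a log-Sobolev inequality. For every step size $\eps$ we construct a two-step Gibbs sampler with stationary distribution exactly $\mu$ that satisfies the bound $d/((1+\eps)^k-1)$ after $k$ steps. As $\eps\downarrow0$ it converges to the diffusion from every starting point. The proofs rest on an evolution variational inequality that holds for the Gibbs sampler of any exponential family with a log-concave prior. This inequality also gives entropic convergence of the non-Euclidean proximal sampler from a cold start.
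\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=e^{-V}$ be a probability density on $\rr^d$ from which we would like to sample. If $\mu$ has several modes or heavy tails, the classical Langevin diffusion can take arbitrarily long to reach it. The mirror Langevin diffusion (MLD) \cite{HKRC,ZPFP,Chewi20} has a design parameter that might remove this difficulty. For a smooth strictly convex function $u$, called the mirror map, it is the solution of
\begin{equation}\label{eq:mld}
dX_t=-\nabla F(\nabla u(X_t))\,dt+\sqrt{2\left(\nabla^2u(X_t)\right)^{-1}}\,dB_t,
\end{equation}
where $\nu=e^{-F}$ is the image of $\mu$ under $\nabla u$. Whatever $u$ is, the process is reversible with respect to $\mu$.

Capdeville, Kim and Pal \cite{CKP} consider two questions. First, given $\mu$, possibly far from log-concave, can $u$ be chosen so that \eqref{eq:mld} converges exponentially fast? Second, can the diffusion be approximated by a Markov chain that preserves $\mu$ exactly and converges at a matching rate? For the first they give sufficient conditions on the tails of $V$ and $u$, with constants whose dependence on the dimension is not tracked. For the second they obtain a $\chi^2$ contraction by a factor $1-c_0\eps$ with an unspecified $c_0$. This requires uniform bounds on the derivatives of $u$ and a Poincar\'e inequality for $\nu$, among other conditions. We answer both questions for all smooth positive densities with finite variance, with explicit constants.

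The first question needs a normalization, since dividing $u$ by a constant only speeds up time. We fix the mean quadratic variation of the stationary process. Call $u$ \emph{normalized} if
\begin{equation}\label{eq:normalized}
\int\Tr\left(\nabla^2u\right)^{-1}d\mu\le\Tr\,\Cov(\mu).
\end{equation}
For the standard Gaussian, the Ornstein--Uhlenbeck process gives equality.

Translate $\mu$ to have mean zero. Our first result, Theorem \ref{thm:mld}, provides a normalized mirror map $u\ge0$ with $u(0)\le d$ and $\int u\,d\mu=d$ whose MLD has transition probabilities satisfying
\begin{equation}\label{eq:intro-mld}
\KL\left(P_t(x,\cdot)\mid\mu\right)\le\frac{u(x)}{e^t-1},\qquad x\in\rr^d,\ t>0.
\end{equation}
So time $\log(1+d/\delta)$ suffices for accuracy $\delta$, from the mean of $\mu$ or on average over the starting point. Nothing about $\mu$ enters this time except the dimension. Already for the standard Gaussian, every normalized mirror needs time $\frac12\log(d/2\delta)$ on average (Proposition \ref{prop:limits}).

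The mirror in \eqref{eq:intro-mld} is a known object. It is the convex conjugate of the moment map of Cordero-Erausquin and Klartag \cite{CK}; see also \cite{BB,San}. For log-concave $\mu$ the corresponding Hessian manifold has positive Bakry--\'Emery curvature, by work of Kolesnikov \cite{Kol} and Klartag \cite{Kla}. For general $\mu$, Fathi \cite{Fathi} derived a Poincar\'e inequality with constant one from the Brascamp--Lieb inequality, and Cui, Tong and Zahm \cite{CTZ} showed that this constant is optimal under a normalization like \eqref{eq:normalized}. To our knowledge this spectral gap was the only convergence guarantee for general targets. By itself it gives no bound from a deterministic start. If the initial $\chi^2$ divergence is exponential in $d$, as it typically is even for product measures, it certifies a time of order $d$. The usual way to improve $d$ to $\log d$ is a log-Sobolev inequality, but this can fail for every normalized mirror (Proposition \ref{prop:limits}).

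Our second result, Theorem \ref{thm:chain}, needs no density at all. For every centered, full-dimensional $\mu$ with finite variance and every $\eps>0$, it gives a $\mu$-reversible Markov kernel $R_\eps$ with spectral gap exactly $\eps/(1+\eps)$ and
\begin{equation}\label{eq:intro-chain}
\KL\big(R^k_\eps(x,\cdot)\mid\mu\big)\le\frac{u_\eps(x)}{(1+\eps)^k-1},\qquad u_\eps(0)\le d,\quad\int u_\eps\,d\mu\le d.
\end{equation}
For smooth positive $\mu$, Theorem \ref{thm:limit} shows that this chain converges to the MLD as $\eps\downarrow0$. No bounds on the derivatives of $V$ or $u$ are needed. We obtain \eqref{eq:intro-mld} as the limit of \eqref{eq:intro-chain}.

\subsection{The Gibbs sampler and its connection to conjugate priors and Sinkhorn}

Consider an exponential family with statistic $x$, natural parameter $y/\eps$ and log-partition function $v(y)/\eps$. Put a prior $\nu=e^{-F}$ on $y$. The two-step Gibbs sampler alternately draws $X$ from the family and $Y$ from the posterior. Our main tool, Theorem \ref{thm:evi}, says that if $F-\alpha v$ is convex for some $\alpha\ge0$, then the laws $p_k$ of $X_k$ and $\rho_k$ of $Y_k$ satisfy
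\begin{equation}\label{eq:intro-evi}
\eps\,\KL(p_k\mid\mu)+(1+\alpha\eps)\,\breg_v(\nu,\rho_k)\le\breg_v(\nu,\rho_{k-1}).
\end{equation}
Here $\mu$ is the marginal law of $X$, and $\breg_v$ is the optimal transport cost for the Bregman divergence of $v$. There is no error term and no restriction on $\eps$.

Convexity is required only of the $Y$-marginal. Given $\mu$, we may therefore design the other marginal. We show that \emph{every} $\mu$ as above is the $X$-marginal of an exponential family with the conjugate prior $\nu\propto e^{-v}$ of Diaconis and Ylvisaker \cite{DY}, for which $\alpha=1$. The joint law is a Schr\"odinger bridge between $\mu$ and $\nu$. So our chain is a stationary Sinkhorn chain in the sense of \cite{DKPS}, with the second marginal chosen by a variational problem. That problem is an entropic version of Santambrogio's \cite{San} approach to moment measures, and its solution is a real analogue of Donaldson's balanced metrics \cite{Don}.

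Inequality \eqref{eq:intro-evi} also applies to explicit samplers. Sharp rates for Gibbs samplers with conjugate priors were known for families that are diagonalized by orthogonal polynomials \cite{DKS08,KZ}, and coupling bounds were known in dimension one \cite{DKS10}. Theorem \ref{thm:evi} covers every family in every dimension. The non-Euclidean proximal sampler of Gopi, Lee, Liu, Shen and Tian \cite{GLLST} is also a chain of this form. Gu, Shi and Tian \cite{GST} prove that it contracts $\chi^2$ under a mirror Poincar\'e inequality. Their main open question is whether it converges in $\KL$, which would remove the need for a warm start. For targets that are strongly log-concave relative to the mirror we prove such a bound (Example \ref{ex:prox}). We also show that it cannot take the form of a contraction of $\KL$ (Example \ref{ex:nocontraction}).

The form of \eqref{eq:intro-evi} is that of the three-point inequality for Bregman proximal methods \cite{CT}. Ahn and Chewi \cite{AC} brought Bregman transport costs into the analysis of the MLD. They prove a recursion of this kind, with an error term, for a biased discretization under self-concordance and relative regularity assumptions. The formal continuous-time version of \eqref{eq:intro-evi} is implicit in their work. For quadratic $v$ the chain is the proximal sampler of \cite{LST}, and bounds on $\KL$ by the initial Wasserstein distance are in \cite{CCSW}. Our proof combines the chain rule for entropy with a transport inequality of Bobkov and Ledoux \cite{BL}.

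For a general target the mirror is not explicit. It solves a Monge--Amp\`ere equation, or a Schr\"odinger system when $\eps>0$. Remark \ref{rmk:sinkhorn} describes a Sinkhorn-type iteration for it, but we do not claim an efficient algorithm for arbitrary $\mu$. We also do not treat the time-inhomogeneous Sinkhorn chain of \cite{DKPS}.

\section{Preliminaries}

We use the same letter for a measure and its Lebesgue density, and write $\Ent(\nu)=\int\nu\log\nu$.

\subsection{Mirror maps and their diffusions}\label{sec:mirror}

A \emph{mirror map} is a function $u\in C^\infty(\rr^d)$ whose Hessian is positive definite at every point. Let $v=u^*$ be its convex conjugate. Then $\nabla u$ is a diffeomorphism, with inverse $\nabla v$, onto the interior of $\{v<\infty\}$. We allow this set to be smaller than $\rr^d$.

If $V\in C^\infty(\rr^d)$, equation \eqref{eq:mld} has smooth coefficients, and so has a unique solution up to explosion. Its generator is
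\[
\gen g=\Tr\left[(\nabla^2u)^{-1}\nabla^2g\right]-\nabla F(\nabla u)\cdot\nabla g=e^{V}\mathrm{div}\left(e^{-V}(\nabla^2u)^{-1}\nabla g\right).
\]
Its semigroup $(P_t)$ is self-adjoint on $L^2(\mu)$, and its Dirichlet form is the closure from $C_c^\infty$ of $\mathcal E(g)=\int\nabla g^T(\nabla^2u)^{-1}\nabla g\,d\mu$. Suppose $\mu$ has finite variance and $u$ is normalized. Multiplying by cutoffs $\chi(x/n)$ then shows that the constants and the coordinate functions lie in the domain of $\mathcal E$. In particular the diffusion does not explode.

\subsection{Log-concave densities and moment measures}

We write a log-concave probability density as $\nu=e^{-F}$, with $F:\rr^d\to\rr\cup\{\infty\}$ convex and lower semicontinuous. Let $\Omega$ be the interior of $\{F<\infty\}$. The function $F$ is \emph{essentially continuous} if $F=\infty$ at $\mathcal H^{d-1}$-almost every point of $\partial\Omega$. We use two results of \cite{CK}.
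\begin{enumerate}
\item[(M1)] If $F$ is essentially continuous, then $\nabla F\in L^1(\nu)$ and $\int\nabla F\,d\nu=0$.
\item[(M2)] Let $\mu$ be a probability measure with mean zero that is not supported on a hyperplane. Then there is a log-concave probability density $e^{-F}$, with $F$ essentially continuous, such that $(\nabla F)_\#e^{-F}=\mu$. It is unique up to translation.
\end{enumerate}

The next lemma is standard. A proof is in the Appendix.

\begin{lemma}\label{lem:virial}
For every log-concave probability density $\nu=e^{-F}$ and every $y_0\in\Omega$,
\[
\int F\,d\nu-F(y_0)\le\int(y-y_0)\cdot\nabla F(y)\,\nu(dy)\le d.
\]
The second inequality is an equality if and only if $F$ is essentially continuous. In particular, $\int F\,d\nu\le d+\inf F$.
\end{lemma}

We also need a compactness property. Let $\nu_n=e^{-F_n}$ be log-concave, with $\int\norm{y}d\nu_n$ and $\Ent(\nu_n)$ bounded above. A subsequence converges weakly to a measure with a density. By \cite{CS}, this density $\nu=e^{-F}$ is log-concave, and along the subsequence
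\begin{equation}\label{eq:compact}
\nu_n\to\nu\ \text{ a.e.},\qquad\nu_n(y)\le Ce^{-c\norm{y}}\ \text{ for some }c,C>0.
\end{equation}
Hence $\nu_n\to\nu$ in $L^1$ and in the Wasserstein distance $\mathbb W_2$, and the entropies converge. By convexity, $F_n\to F$ locally uniformly on $\Omega$ and $\nabla F_n\to\nabla F$ a.e.\ on $\Omega$. The gradients converge locally uniformly if $F$ and the $F_n$ are differentiable.

\subsection{Bregman transport costs}

For a convex function $v$ that is differentiable at $y$, let
\[
D_v(z,y)=v(z)-v(y)-\nabla v(y)\cdot(z-y).
\]
If $v$ is $C^1$ on an open convex set carrying probability measures $\xi$ and $\rho$, define
\begin{equation}\label{eq:duality}
\breg_v(\xi,\rho)=\inf_{Z\sim\xi,\,Y\sim\rho}\E\,D_v(Z,Y)=\sup_{f,g}\left[\int f\,d\xi+\int g\,d\rho\right].
\end{equation}
The supremum is over bounded continuous $f,g$ on that set with $f(z)+g(y)\le D_v(z,y)$. The second equality is Kantorovich duality \cite[Theorem 5.10]{Vil}.

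The following inequality is due to Bobkov and Ledoux \cite{BL}; see also \cite{Cor}. We prove it in the Appendix because we need it for potentials that take the value $\infty$.

\begin{lemma}\label{lem:BL}
Let $\eta=e^{-W}$ be a log-concave probability density, and let $\Omega$ be the interior of its support. Let $f,g$ be bounded and continuous on $\Omega$. Suppose that $f(z)+g(y)\le D_W(z,y)$ for all $z,y\in\Omega$ such that $W$ is differentiable at $y$. Then every probability measure $\gamma$ on $\Omega$ satisfies
\[
\int f\,d\gamma+\int g\,d\eta\le\KL(\gamma\mid\eta).
\]
\end{lemma}

\subsection{Schr\"odinger bridges}

Fix $\eps>0$, and let $\mu$ and $\nu$ have finite second moments. Let $\Pi(\mu,\nu)$ be the set of their couplings, and put
\begin{equation}\label{eq:eot}
\mathcal T_\eps(\nu)=\max_{\gamma\in\Pi(\mu,\nu)}\left[\int x\cdot y\,d\gamma-\eps\,\KL(\gamma\mid\mu\otimes\nu)\right].
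\end{equation}
For $u\in L^1(\mu)$ write $u^\sharp(y)=\eps\log\int e^{(x\cdot y-u(x))/\eps}\mu(dx)$. This function is convex and lower semicontinuous on $\rr^d$. The variational formula for entropy, applied conditionally on $y$, gives
\begin{equation}\label{eq:weakdual}
\mathcal T_\eps(\nu)\le\int u\,d\mu+\int u^\sharp\,d\nu.
\end{equation}
By \cite[Section 4]{Nutz}, the maximizer in \eqref{eq:eot} is unique. It is the Schr\"odinger bridge $\pi=e^{(x\cdot y-u(x)-u^\sharp(y))/\eps}\mu\otimes\nu$, for a \emph{potential} $u\in L^1(\mu)$ with $u^\sharp\in L^1(\nu)$ that gives equality in \eqref{eq:weakdual}.

\section{The rate of convergence of MLD for an arbitrary target}

\begin{assumption}\label{asmp:target}
The probability density $\mu=e^{-V}$ has mean zero and finite second moments, and $V\in C^\infty(\rr^d)$.
\end{assumption}

\begin{definition}\label{defn:mirror}
Let $\nu=e^{-F}$ be the density given by (M2), translated to have mean zero. Put $v=F-\int F\,d\nu$. The \emph{moment mirror} of $\mu$ is $u=v^*$.
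\end{definition}

\begin{theorem}\label{thm:mld}
Under Assumption \ref{asmp:target}, the moment mirror has the following properties.
\begin{enumerate}[(i)]
\item It is a nonnegative mirror map, and
\[
u(0)\le d,\qquad\int u\,d\mu=d,\qquad\int(\nabla^2u)^{-1}d\mu=\Cov(\mu).
\]
\item Its MLD does not explode, and is given by
\begin{equation}\label{eq:momentmld}
dX_t=-X_t\,dt+\sqrt{2\left(\nabla^2u(X_t)\right)^{-1}}\,dB_t.
\end{equation}
\item For all $x\in\rr^d$ and $t>0$,
\[
\KL(P_t(x,\cdot)\mid\mu)\le\frac{u(x)}{e^t-1}.
\]
\end{enumerate}
\end{theorem}

In the dual coordinate $y=\nabla u(x)$, the mirror $v$ and the potential $F$ agree up to a constant. So in that chart \eqref{eq:momentmld} is the Newton--Langevin diffusion \cite{Chewi20} of the log-concave density $\nu$, however many modes $\mu$ has.

\begin{example}
For $d=1$ one finds $1/u''(x)=e^{V(x)}\int_x^\infty ze^{-V(z)}dz$. Suppose $V$ has two deep wells. The diffusion coefficient is then very large on the barrier between them. This costs little in \eqref{eq:normalized}, since the barrier carries little mass.
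\end{example}

The next proposition shows what no other choice of mirror can achieve.

\begin{proposition}\label{prop:limits}
Let $\mu$ satisfy Assumption \ref{asmp:target}, and consider the MLD of any normalized mirror map.
\begin{enumerate}[(i)]
\item If $\mu=N(0,I)$, then $\int\KL(P_t(x,\cdot)\mid\mu)\,\mu(dx)\ge\frac d2e^{-2t}$.
\item If $\int\norm{x}^2\log(1+\norm{x})\,d\mu=\infty$, then $\mathcal E$ satisfies no log-Sobolev inequality.
\end{enumerate}
\end{proposition}

\begin{proof}
A measure with mean $b$ has divergence at least $\norm{b}^2/2$ from $N(0,I)$. Apply Jensen's inequality, first to the spectral measure of each coordinate $x_i$ and then to the sum over $i$. Since $\sum_i\mathcal E(x_i)\le d$, the integral in (i) is at least
\[
\frac12\sum_i\norm{P_tx_i}_{L^2(\mu)}^2\ge\frac12\sum_ie^{-2t\mathcal E(x_i)}\ge\frac d2e^{-2t}.
\]
For (ii), each $x_i$ has finite energy. A log-Sobolev inequality would therefore make $\int x_i^2\log x_i^2\,d\mu$ finite for every $i$.
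\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mld}]
Section \ref{sec:gibbs} uses parts (i) and (ii) only. Part (iii) is deduced from the results of that section.
\medskip

\noindent\textbf{Step 1.} (Regularity.) The range of $\nabla v$ is dense because $\mu$ has full support. So the convex function $u$ is finite on $\rr^d$. It is differentiable $\mu$-a.e., hence $\nabla u(\nabla v(y))=y$ for a.e.\ $y\in\Omega$. For a Borel set $A$, the set $\partial u(A)$ agrees with $\{y\in\Omega:\nabla v(y)\in A\}$ up to a null set. Its volume is therefore $\int_Ae^{F(\nabla u)}d\mu$. This means that, in the sense of Alexandrov,
\[
\det\nabla^2u=c\exp\left(x\cdot\nabla u-u-V\right)
\]
for a constant $c>0$. The right side is locally bounded between positive constants.

By Caffarelli's localization theorem \cite{Caf}, the set where $u$ agrees with a supporting affine function is a single point or has no extreme points. In the second case it contains a line. Then $\partial u(\rr^d)$ lies in a hyperplane, which is impossible. So $u$ is strictly convex. The interior regularity theory \cite[Chapter 4]{Fig} now gives $u\in C^{1,\beta}$ locally, for some $\beta>0$. The right side is then locally H\"older, so $u$ is locally $C^{2,\beta}$, and $u$ is smooth by Schauder estimates. The equation shows that $\nabla^2u$ is positive definite.
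\medskip

\noindent\textbf{Step 2.} (Parts (i) and (ii).) Integrating $u(x)\ge x\cdot y-v(y)$ against $\nu$ gives $u\ge0$. Lemma \ref{lem:virial} gives $u(0)=-\inf v\le d$ and $\int u\,d\mu=\int(y\cdot\nabla v-v)\,d\nu=d$.

The last identity in (i) appears in \cite{Fathi}. In dual coordinates it reads
\begin{equation}\label{eq:stein}
\int\nabla^2v\,d\nu=\int\nabla v\,\nabla v^Td\nu=\Cov(\mu).
\end{equation}
To check it, fix a direction. On almost every line in that direction that meets $\Omega$, we have $\int(v')^2e^{-v}<\infty$, and $v\to\infty$ at both ends of the chord. At each end $\liminf|v'|e^{-v}=0$, since otherwise $\int(v')^2e^{-v}$ would dominate a multiple of the divergent integral of $|v'|$ near that end. Integration by parts gives $\int v''e^{-v}=\int(v')^2e^{-v}$, and \eqref{eq:stein} follows by Fubini's theorem.

Thus $u$ is normalized, and there is no explosion. Since $\nabla F(\nabla u(x))=x$, equation \eqref{eq:mld} becomes \eqref{eq:momentmld}.
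\medskip

\noindent\textbf{Step 3.} (Part (iii).) Take $k=\lfloor t/\eps\rfloor$ in Theorem \ref{thm:chain}(ii) and let $\eps\downarrow0$. By Theorem \ref{thm:limit}, $R_\eps^k(x,\cdot)\to P_t(x,\cdot)$ weakly and $\limsup u_\eps(x)\le u(x)$. The claim follows from the lower semicontinuity of $\KL$.
\end{proof}

\section{Gibbs sampling Markov chains for an arbitrary target}\label{sec:gibbs}

Fix $\eps>0$ and a nonzero $\sigma$-finite measure $m$ on $\rr^d$. Put
\[
v(y)=\eps\log\int e^{x\cdot y/\eps}m(dx),\qquad\hat q(dx\mid y)=e^{(x\cdot y-v(y))/\eps}m(dx).
\]
Let $\Theta$ be the interior of $\{v<\infty\}$. The function $v$ is smooth on $\Theta$. For $y\in\Theta$, the probability measure $\hat q(\cdot\mid y)$ has mean $\nabla v(y)$ and covariance $\eps\nabla^2v(y)$. A direct computation gives
\begin{equation}\label{eq:klbreg}
\KL\big(\hat q(\cdot\mid y)\mid\hat q(\cdot\mid z)\big)=\eps^{-1}D_v(z,y),\qquad y,z\in\Theta.
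\end{equation}

\begin{assumption}\label{asmp:prior}
The prior $\nu=e^{-F}$ is a log-concave probability density with $\Omega\subseteq\Theta$. For some $\alpha\ge0$, the function $F-\alpha v$ is convex on $\Omega$.
\end{assumption}

Let $\pi(dx,dy)=\hat q(dx\mid y)\nu(dy)$, and let $\mu$ be its $X$-marginal. Put
\begin{equation}\label{eq:posterior}
u(x)=\eps\log\int e^{(x\cdot y-v(y))/\eps}\nu(dy),\qquad q(y\mid x)=e^{(x\cdot y-u(x)-v(y))/\eps}\nu(y).
\end{equation}
Then $\mu=e^{u/\eps}m$, so $u$ is finite $m$-a.e. The posterior $q(\cdot\mid x)$ is defined whenever $u(x)<\infty$.

\begin{definition}
Given $Y_0\in\Theta$, the Gibbs sampler draws $X_k\sim\hat q(\cdot\mid Y_{k-1})$ and then $Y_k\sim q(\cdot\mid X_k)$, for $k\ge1$. Let $p_k$ and $\rho_k$ be the laws of $X_k$ and $Y_k$. To start the chain at $X_0=x$ means to take $\rho_0=q(\cdot\mid x)$. We write $R_\eps$ for the transition kernel of $(X_k)$. It is a positive self-adjoint contraction of $L^2(\mu)$.
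\end{definition}

\begin{theorem}\label{thm:evi}
Under Assumption \ref{asmp:prior}, for every $k\ge1$ and every probability measure $\xi$ on $\Omega$,
\begin{equation}\label{eq:evi}
\eps\,\KL(p_k\mid\mu)+(1+\alpha\eps)\,\breg_v(\xi,\rho_k)\le\eps\,\KL(\xi\mid\nu)+\breg_v(\xi,\rho_{k-1}).
\end{equation}
Consequently
\begin{equation}\label{eq:rate}
\KL(\rho_k\mid\nu)\le\KL(p_k\mid\mu)\le\frac{\alpha\,\breg_v(\nu,\rho_0)}{(1+\alpha\eps)^k-1},
\end{equation}
where the right side is $\breg_v(\nu,\rho_0)/(k\eps)$ if $\alpha=0$. The initial cost satisfies the following bounds.
\begin{enumerate}[(a)]
\item If $y\in\Theta$ minimizes $F$, then $\alpha\,\breg_v(\nu,\delta_y)\le d$.
\item Let $b$ be the mean of $\nu$. If $F$ is differentiable at $y\in\Omega$, then $\alpha\,\breg_v(\nu,\delta_y)\le d+\nabla F(y)\cdot(y-b)$. Moreover, $\alpha\int\breg_v(\nu,\delta_y)\,\nu(dy)\le d$.
\item If $X_0=x$, then $(1+\alpha\eps)\,\breg_v(\xi,\rho_0)\le\eps\,\KL(\xi\mid q(\cdot\mid x))$.
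\end{enumerate}
\end{theorem}

The next theorem says that every target arises in this way, with $\alpha=1$. We add a subscript $\eps$ to the objects it provides.

\begin{theorem}\label{thm:chain}
Let $\mu$ be a probability measure on $\rr^d$ with mean zero and finite second moments that is not supported on a hyperplane. For every $\eps>0$ there is a measure $m$ such that the conjugate prior $\nu_\eps\propto e^{-v_\eps}$ gives the $X$-marginal $\mu$, and the following hold. The function $u_\eps$ is nonnegative, $u_\eps(0)\le d$, and $\int u_\eps\,d\mu\le d$. There is a convex set $\mathcal X\ni0$ with $\mu(\mathcal X)=1$ on which $u_\eps$ is finite, and:
\begin{enumerate}[(i)]
\item $\E[X_1\mid X_0=x]=x/(1+\eps)$ for $x\in\mathcal X$.
\item $\KL(R^k_\eps(x,\cdot)\mid\mu)\le u_\eps(x)/((1+\eps)^k-1)$ for $x\in\mathcal X$ and $k\ge1$.
\item The spectral gap of $R_\eps$ equals $\eps/(1+\eps)$. In particular, each step contracts $\chi^2(\cdot\mid\mu)$ by the factor $(1+\eps)^{-2}$.
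\end{enumerate}
\end{theorem}

If $\mu$ has full support, then $\mathcal X=\rr^d$.

\begin{theorem}\label{thm:limit}
Let $\mu$ satisfy Assumption \ref{asmp:target}, let $u$ be its moment mirror, and fix $x\in\rr^d$. Let $(X^\eps_k)$ be the chain constructed in Theorem \ref{thm:chain}, started at $x$. As $\eps\downarrow0$, the process $(X^\eps_{\lfloor t/\eps\rfloor},\,t\ge0)$ converges in law, in the Skorokhod topology, to the MLD \eqref{eq:momentmld} started at $x$. Moreover, $\limsup u_\eps(x)\le u(x)$.
\end{theorem}

\begin{remark}
In the language of data augmentation \cite{DLR}, $\eps^{-1}\nabla^2v$ is the missing information and $\eps^{-1}\nabla^2v+\nabla^2F$ is the complete information. Assumption \ref{asmp:prior} says that the fraction of missing information is everywhere at most $1/(1+\alpha\eps)$. By \eqref{eq:rate}, this fraction bounds the rate of convergence in $\KL$, in any dimension and without large-sample approximations.
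\end{remark}

\begin{example}\label{ex:prox}
Let $\psi$ be the log-Laplace transform of a probability measure, and let $n\in\mathbb N$. Take $\eps=1/n$, and let $m$ be the law of the average of $n$ independent samples from that measure. Then $v=\psi$, and $(Y_k)$ is the proximal sampler of \cite{GLLST,GST} with target $\nu=e^{-F}$. Suppose $F-\alpha\psi$ is convex with $\alpha>0$, and $Y_0\in\Theta$ is the mode. Theorem \ref{thm:evi} gives
\[
\KL(\rho_k\mid\nu)\le\frac{d}{(1+\alpha/n)^k-1}.
\]
So $(1+n/\alpha)\log(1+d/\delta)$ steps give accuracy $\delta$. The bound of \cite[Theorem 1]{GST} has the initial $\chi^2$ divergence in place of $d$ inside the logarithm. Other starting points are covered by (b).
\end{example}

\begin{example}\label{ex:nocontraction}
Assumption \ref{asmp:prior} does not imply that $\KL$ contracts, even if $m$ is log-concave and $\alpha>0$. Let $m$ be Lebesgue measure on $(0,\infty)$, let $\eps=1$, and write $\theta=-y$, so that $v=-\log\theta$. Give $\theta$ the Gamma$(1+\alpha)$ prior. Then
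\[
\theta_k=\frac{G_k}{1+E_k/\theta_{k-1}}\le\theta_{k-1}\frac{G_k}{E_k},
\]
with independent standard exponentials $E_k$ and Gamma$(2+\alpha)$ variables $G_k$. Let $\rho_0$ be the prior conditioned on $\{\theta\le s\}$. As $s\downarrow0$, $\KL(\rho_0\mid\nu)\sim(1+\alpha)\log(1/s)$. For fixed $k$, the set $A=\{\theta\le s\log(1/s)\}$ has $\rho_k(A)\to1$. Since $\KL(\rho_k\mid\nu)\ge\rho_k(A)\log(1/\nu(A))-\log2$, the ratio $\KL(\rho_k\mid\nu)/\KL(\rho_0\mid\nu)$ tends to one.
\end{example}

\begin{example}
The rate in \eqref{eq:rate} cannot be improved in general. Take the Poisson$(\theta)$ family with a standard exponential prior, as in \cite{DKS08}. Here $y=\log\theta$, $v=e^y$, $F=e^y-y$ and $\eps=\alpha=1$. For large $\theta_0$, \eqref{eq:rate} gives $\KL(\rho_k\mid\nu)\le C2^{-k}\theta_0\log\theta_0$. On the other hand $\E\theta_k\ge2^{-k}\theta_0$, so testing against $\theta/2$ gives $\KL(\rho_k\mid\nu)\ge2^{-k-1}\theta_0-\log2$. Both bounds give $(1+o(1))\log_2\theta_0$ steps.
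\end{example}

\begin{proof}[Proof of Theorem \ref{thm:evi}]
\noindent\textbf{Step 1.} (The posterior.) Put $\beta=\alpha+1/\eps$. Let $f,g$ be bounded and continuous on $\Omega$ with $f(z)+g(y)\le\beta D_v(z,y)$. If $u(x)<\infty$, then $q(\cdot\mid x)=e^{-W}$, where $W$ differs from $F+v/\eps$ by an affine function. So $D_W\ge\beta D_v$, and this lower bound does not depend on $x$. By Lemma \ref{lem:BL}, every probability measure $\gamma$ on $\Omega$ satisfies
\begin{equation}\label{eq:step1}
\int f\,d\gamma+\int g(y)\,q(y\mid x)\,dy\le\KL(\gamma\mid q(\cdot\mid x)).
\end{equation}
Taking $\gamma=\xi$ and using \eqref{eq:duality} proves (c).
\medskip

\noindent\textbf{Step 2.} (Two disintegrations.) Let $(Z,Y)$ be any coupling of $\xi$ and $\rho_{k-1}$. Given $(Z,Y)$, draw $X\sim\hat q(\cdot\mid Y)$, and let $\gamma$ be the law of $(X,Z)$. Its marginals are $p_k$ and $\xi$.

First disintegrate $\gamma$ and $\pi$ over the second coordinate. Given $Z$, the law of $X$ is a mixture of the measures $\hat q(\cdot\mid Y)$. By the chain rule, the convexity of $\KL$ and \eqref{eq:klbreg},
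\[
\KL(\gamma\mid\pi)\le\KL(\xi\mid\nu)+\eps^{-1}\E\,D_v(Z,Y).
\]
Now disintegrate over the first coordinate, and let $\gamma_x$ be the law of $Z$ given $X=x$. The $p_k$-mixture of the $\gamma_x$ is $\xi$, and that of the $q(\cdot\mid x)$ is $\rho_k$. So \eqref{eq:step1} gives
\[
\begin{split}
\KL(\gamma\mid\pi)&=\KL(p_k\mid\mu)+\int\KL(\gamma_x\mid q(\cdot\mid x))\,p_k(dx)\\
&\ge\KL(p_k\mid\mu)+\int f\,d\xi+\int g\,d\rho_k.
\end{split}
\]
Take the supremum over $f,g$ and the infimum over couplings, and multiply by $\eps$. This is \eqref{eq:evi}.
\medskip

\noindent\textbf{Step 3.} (Summation.) We may assume $\breg_v(\nu,\rho_0)<\infty$. Take $\xi=\nu$ in \eqref{eq:evi}, multiply the $j$th inequality by $(1+\alpha\eps)^{j-1}$, and add. The costs telescope, leaving
\[
\eps\sum_{j=1}^k(1+\alpha\eps)^{j-1}\KL(p_j\mid\mu)\le\breg_v(\nu,\rho_0).
\]
By data processing, $\KL(p_{j+1}\mid\mu)\le\KL(\rho_j\mid\nu)\le\KL(p_j\mid\mu)$. This proves \eqref{eq:rate}.
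\medskip

\noindent\textbf{Step 4.} (The initial cost.) We have $\breg_v(\nu,\delta_y)=\int D_v(z,y)\,\nu(dz)$. Let $y\in\Theta$ minimize $F$, and let $z\in\Omega$. On the segment from $y$ to $z$, the function $F-\alpha v$ is convex, and its derivative at $y$ is at least $-\alpha\nabla v(y)\cdot(z-y)$. Hence $\alpha D_v(z,y)\le F(z)-F(y)$, and (a) follows from Lemma \ref{lem:virial}. If $F$ is differentiable at $y$, then $\alpha D_v\le D_F$ gives
\[
\alpha\,\breg_v(\nu,\delta_y)\le\int F\,d\nu-F(y)+\nabla F(y)\cdot(y-b).
\]
Both claims in (b) follow from Lemma \ref{lem:virial}, the second with $y_0=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
We minimize
\[
\mathcal J_\eps(\nu)=\Ent(\nu)+\mathcal T_\eps(\nu)
\]
over probability densities with finite second moments. Since $\mu$ has mean zero, $\mathcal J_\eps$ is translation invariant, and the product coupling shows that $\mathcal T_\eps\ge0$.
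\medskip

\noindent\textbf{Step 1.} (Continuity and coercivity.) Let $(X,Y)$ be a coupling of $\mu$ and $\nu$. Draw $Y'\sim\nu'$ from $Y$ by a $\mathbb W_2$-optimal coupling, conditionally independently of $X$. The mutual information of $(X,Y')$ is at most that of $(X,Y)$. By Cauchy--Schwarz and symmetry,
\[
|\mathcal T_\eps(\nu)-\mathcal T_\eps(\nu')|\le\big(\E\norm{X}^2\big)^{1/2}\,\mathbb W_2(\nu,\nu').
\]

Since $\mu$ is not supported on a hyperplane, the linear map $a\mapsto\int xa(x)\,d\mu$ takes the bounded mean-zero functions onto $\rr^d$. So there are $c_0>0$ and mean-zero functions $a_i$ with $|a_i|\le1/2$ and $\int xa_i\,d\mu=c_0e_i$. For $\nu$ with mean zero, put $b_i(y)=\mathrm{sgn}(y_i)-\int\mathrm{sgn}(y_i)\,d\nu$. The measure $(1+a_i(x)b_i(y))\,\mu\otimes\nu$ is a coupling with density at most $2$, and it gives $\mathcal T_\eps(\nu)\ge c_0\int|y_i|\,d\nu-\eps\log2$. Hence, with $c=c_0/d$,
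\[
\mathcal T_\eps(\nu)\ge c\int\norm{y}d\nu-\eps\log2.
\]
Comparison with the density proportional to $e^{-c\norm{y}/2}$ gives $\Ent(\nu)\ge-\frac c2\int\norm{y}d\nu-C$. Thus, for mean-zero $\nu$,
\begin{equation}\label{eq:coercive}
\frac c2\int\norm{y}d\nu\le\mathcal J_\eps(\nu)+C+\eps\log2,\qquad\Ent(\nu)\le\mathcal J_\eps(\nu).
\end{equation}
The constants $c$ and $C$ depend only on $\mu$.
\medskip

\noindent\textbf{Step 2.} (The minimizer.) Let $\mathcal J_\eps(\nu)<\infty$, and let $u$ be the potential of the bridge between $\mu$ and $\nu$. The measure $e^{-u/\eps}\mu$ has the same support as $\mu$, and the convex hull of this support has $0$ in its interior. So $u^\sharp$ grows at least linearly. It is also finite $\nu$-a.e. Therefore $\nu'=e^{-u^\sharp}/\int e^{-u^\sharp}$ is a log-concave probability density. Use \eqref{eq:weakdual} for $\nu'$, and its equality case for $\nu$, to get
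\begin{equation}\label{eq:improve}
\mathcal J_\eps(\nu')\le\int u\,d\mu-\log\int e^{-u^\sharp}dy=\mathcal J_\eps(\nu)-\KL(\nu\mid\nu').
\end{equation}
So there is a minimizing sequence of log-concave densities with mean zero. By Step 1 and \eqref{eq:compact}, a subsequence converges to a mean-zero minimizer $\nu_\eps$. By \eqref{eq:improve}, $\nu_\eps=\nu_\eps'$.

Let $\pi$ be the bridge between $\mu$ and $\nu_\eps$. Choose the additive constant in its potential $u$ so that $\int u^\sharp d\nu_\eps=0$, and take $m=e^{-u/\eps}\mu$. Then $v_\eps=u^\sharp$, $\nu_\eps\propto e^{-v_\eps}$, and $\pi=\hat q(dx\mid y)\nu_\eps(dy)$. So Assumption \ref{asmp:prior} holds with $\alpha=1$, and the $X$-marginal is $\mu$. The function $u_\eps$ in \eqref{eq:posterior} equals $u$ $\mu$-a.e.
\medskip

\noindent\textbf{Step 3.} (Essential continuity.) For $\lambda\ge1$ let
\[
\Phi(\lambda)=\max_{\gamma\in\Pi(\mu,\nu_\eps)}\left[\lambda\int x\cdot y\,d\gamma-\eps\,\KL(\gamma\mid\mu\otimes\nu_\eps)\right],
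\]
with maximizer $\gamma_\lambda$. The value of $\mathcal J_\eps$ at the image of $\nu_\eps$ under $y\mapsto\lambda y$ is $\Ent(\nu_\eps)-d\log\lambda+\Phi(\lambda)$. By minimality,
\[
d\log\lambda\le\Phi(\lambda)-\Phi(1)\le(\lambda-1)\int x\cdot y\,d\gamma_\lambda.
\]
On the weakly compact set $\Pi(\mu,\nu_\eps)$, the integral of $x\cdot y$ is continuous and $\KL$ is lower semicontinuous. Since $\pi$ is the unique maximizer at $\lambda=1$, we get $\gamma_\lambda\to\pi$ as $\lambda\downarrow1$. Hence $\int x\cdot y\,d\pi\ge d$. Under $\pi$ we have $\E[X\mid Y]=\nabla v_\eps(Y)$. Lemma \ref{lem:virial} with $y_0=0$ now shows that
\begin{equation}\label{eq:virialeps}
\int x\cdot y\,d\pi=\int y\cdot\nabla v_\eps\,d\nu_\eps=d,
\end{equation}
and that $v_\eps$ is essentially continuous.
\medskip

\noindent\textbf{Step 4.} (Conclusion.) Let $\mathcal X$ be the set of $x$ such that
\[
\iint(1+\norm{z})\,\hat q(dz\mid y)\,e^{(x\cdot y-v_\eps(y))/\eps}\nu_\eps(dy)<\infty.
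\]
It is convex, and it has full $\mu$-measure because $X_1$ is integrable for the stationary chain. So it contains the interior of the convex hull of the support of $\mu$, and in particular $0$.

For $x\in\mathcal X$, the potential of $q(\cdot\mid x)$ is $((1+\eps)v_\eps(y)-x\cdot y)/\eps$ plus a constant. It is essentially continuous, so (M1) gives
\begin{equation}\label{eq:linear}
\int\nabla v_\eps(y)\,q(y\mid x)\,dy=\frac{x}{1+\eps}.
\end{equation}
This is the linear posterior mean of \cite{DY}, and it proves (i).

Since $y$ and $v_\eps$ have mean zero under $\nu_\eps$, we have $\eps\,\KL(\nu_\eps\mid q(\cdot\mid x))=u_\eps(x)$ whenever $u_\eps(x)<\infty$. So $u_\eps\ge0$, and (ii) follows from \eqref{eq:rate} and Theorem \ref{thm:evi}(c). By Lemma \ref{lem:virial}, $u_\eps(0)\le-\inf v_\eps\le d$. By \eqref{eq:virialeps}, $\int u_\eps\,d\mu=\mathcal T_\eps(\nu_\eps)\le d$.

For (iii) we use a known type of argument; compare \cite{Del,GST}. Let $f$ be bounded with mean zero, and let $\bar f(y)=\int f\,d\hat q(\cdot\mid y)$. Then $\nabla\bar f=\eps^{-1}\Cov(f(X),X\mid Y)$ and $\nabla^2v_\eps=\eps^{-1}\Cov(X\mid Y)$. The Brascamp--Lieb inequality \cite{BrL} for $\nu_\eps$ and Cauchy--Schwarz give
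\[
\Var(\bar f)\le\int\nabla\bar f^T(\nabla^2v_\eps)^{-1}\nabla\bar f\,d\nu_\eps\le\frac{\E\,\Var(f(X)\mid Y)}{\eps}=\frac{\Var(f)-\Var(\bar f)}{\eps}.
\]
Thus $\iprod{f,R_\eps f}=\Var(\bar f)\le\Var(f)/(1+\eps)$. This extends to $L^2(\mu)$ by density. By (i), linear functions give equality.
\end{proof}

\begin{remark}\label{rmk:sinkhorn}
The construction suggests running the Sinkhorn algorithm while resetting the second marginal at each step. Let $u_0=\norm{x}^2/2$. Put $v_n=u_n^\sharp$ and $\nu_n\propto e^{-v_n}$, and define $u_{n+1}$ from $(v_n,\nu_n)$ by \eqref{eq:posterior}. Each pair $(e^{-u_n/\eps}\mu,\nu_n)$ satisfies Assumption \ref{asmp:prior} with $\alpha=1$. Its $X$-marginal is $\mu_n=e^{(u_{n+1}-u_n)/\eps}\mu$.

Put $G_n=\int u_n\,d\mu-\log\int e^{-v_n}$. By \eqref{eq:weakdual}, $G_n\ge\min\mathcal J_\eps$. Since $\int e^{(v_{n+1}-v_n)/\eps}d\nu_n=1$, Jensen's inequality gives $\int e^{-v_{n+1}}\ge\int e^{-v_n}$. So $G_{n+1}\le G_n-\eps\,\KL(\mu\mid\mu_n)$. By \eqref{eq:coercive} and $v_0\le\norm{y}^2/2$, we get $\sum_n\KL(\mu\mid\mu_n)\le C/\eps$ for $\eps\le1$, with $C$ depending only on $\mu$.
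\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
From now on $u,v,\nu,\Omega$ refer to Definition \ref{defn:mirror}, and inner products are in $L^2(\mu)$. Let $(X,Y)$ have the law of the bridge between $\mu$ and $\nu_\eps$, and put $M=\E[X\mid Y]=\nabla v_\eps(Y)$. By \eqref{eq:linear}, $\E[X\cdot M]=\E\norm{X}^2/(1+\eps)$. Hence
\begin{equation}\label{eq:trace}
\frac1\eps\E\norm{X-M}^2=\int\Tr\,\nabla^2v_\eps\,d\nu_\eps=\frac{\E\norm{X}^2}{1+\eps}.
\end{equation}

\noindent\textbf{Step 1.} (The potentials converge.) Comparison with a fixed Gaussian shows that $\mathcal J_\eps(\nu_\eps)$ is bounded above uniformly in $\eps$. By \eqref{eq:coercive}, any sequence $\eps\downarrow0$ has a subsequence along which $\nu_\eps$ converges, as in \eqref{eq:compact}, to a mean-zero log-concave density $e^{-F_0}$. Then $(Y,M)$ converges in law to $(Z,\nabla F_0(Z))$, where $Z\sim e^{-F_0}$. By \eqref{eq:trace}, $\nabla F_0(Z)\sim\mu$.

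The variables $M$ are bounded in $L^2$ and the variables $Y$ in $L^4$, so $Y\cdot M$ is uniformly integrable. By \eqref{eq:virialeps}, $\E[Z\cdot\nabla F_0(Z)]=d$. So $F_0$ is essentially continuous by Lemma \ref{lem:virial}, and (M2) gives $e^{-F_0}=\nu$. We conclude that $\nu_\eps\to\nu$ in $L^1$, and that
\begin{equation}\label{eq:locunif}
\nu_\eps\to\nu,\quad v_\eps\to v,\quad\nabla v_\eps\to\nabla v\quad\text{locally uniformly on }\Omega.
\end{equation}
The concave function $y\mapsto x\cdot y-v(y)$ has a strict maximum at $\nabla u(x)\in\Omega$. By \eqref{eq:locunif} and concavity, $v_\eps^*(x)\to u(x)$. Since $u_\eps\le v_\eps^*$ by \eqref{eq:posterior}, we get $\limsup u_\eps(x)\le u(x)$.
\medskip

\noindent\textbf{Step 2.} (The stationary chain converges.) Let $A_\eps=(I-R_\eps)/\eps$. For $h\in C_c^\infty$ and $\lambda>0$, put $f_\eps=(\lambda+A_\eps)^{-1}h$. Then $\norm{f_\eps}_\infty\le\norm{h}_\infty/\lambda$, and $\iprod{f_\eps,A_\eps f_\eps}\le\iprod{f_\eps,h}$ is bounded. By Lemma \ref{lem:generator} below, any weak limit point $f$ satisfies $\iprod{f,(\lambda-\gen)g}=\iprod{h,g}$ for all $g\in C_c^\infty$. By elliptic regularity, $f$ is a smooth bounded solution of $(\lambda-\gen)f=h$. The MLD does not explode, so It\^o's formula gives $f=\int_0^\infty e^{-\lambda t}P_th\,dt$.

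Thus the spectral measures of $A_\eps$ at $h$ have Stieltjes transforms converging to that of the spectral measure of $-\gen$ at $h$. All these measures have the same mass, so they converge weakly. Since $0\le A_\eps\le1/\eps$, we get $\iprod{h,R_\eps^kh}\to\iprod{h,P_th}$ whenever $k\eps\to t$. By polarization and density, $R_\eps^kh\to P_th$ weakly for every $h\in L^2(\mu)$. Replacing $k$ by $2k$ shows that the norms converge, so the convergence is strong. By induction, for bounded $h_1,\dots,h_n$ and any times $t_1,\dots,t_n$,
\begin{equation}\label{eq:fdd}
\E\Big[\prod_ih_i(X^\eps_{\lfloor t_i/\eps\rfloor})\,\Big|\,X^\eps_0=\cdot\,\Big]\to\E\Big[\prod_ih_i(X_{t_i})\,\Big|\,X_0=\cdot\,\Big]\quad\text{in }L^2(\mu).
\end{equation}

For the stationary chain, $(1+\eps)^kX^\eps_k$ is a martingale by Theorem \ref{thm:chain}(i), and it is bounded in $L^2$ for $k\eps$ bounded. Aldous \cite{Ald} proved that martingales converge in the Skorokhod topology if they are uniformly integrable at each time and their finite-dimensional laws converge to those of a continuous process. Apply this to each coordinate. It follows that the stationary chain converges to the stationary MLD.
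\medskip

\noindent\textbf{Step 3.} (A deterministic start, after time $\delta$.) Now let $X_0^\eps=x$. Fix $\delta>0$ and put $k=\lfloor\delta/\eps\rfloor$. By Theorem \ref{thm:chain}(ii) and Step 1, $\KL(p_k\mid\mu)$ stays bounded as $\eps\downarrow0$. So the densities $dp_k/d\mu$ are uniformly integrable. They are also the densities of the law of the path after step $k$ with respect to the stationary path law. By Step 2, these shifted paths are therefore tight, with continuous limit points. Along a subsequence, $dp_k/d\mu$ converges weakly in $L^1(\mu)$. The functions in \eqref{eq:fdd} are uniformly bounded, so uniform integrability and \eqref{eq:fdd} identify the limit as the MLD with the limiting initial density.
\medskip

\noindent\textbf{Step 4.} (Before time $\delta$.) Let $y_0=\nabla u(x)$, and let $\xi$ be uniform on the ball of small radius $s$ around $y_0$. There is a constant $C$, independent of $s$, such that for $\norm{z-y_0}\le s$ and $\norm{\theta}\le s$,
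\[
u(x)+v(z)-x\cdot z\le Cs^2,\qquad v(z+\theta)-v(z)\le\theta\cdot x+Cs^2.
\]
Iterate \eqref{eq:evi}, and then use Theorem \ref{thm:evi}(c) and Step 1. As $\eps\downarrow0$,
\[
\begin{split}
\breg_{v_\eps}(\xi,\rho_k)&\le(k+1)\eps\,\KL(\xi\mid\nu_\eps)+\int\left(u_\eps(x)+v_\eps(z)-x\cdot z\right)\xi(dz)\\
&\le\delta\,\KL(\xi\mid\nu)+Cs^2+o(1).
\end{split}
\]
On the other hand, $D_{v_\eps}(z+\theta,y)\ge0$ gives
\[
D_{v_\eps}(z,y)\ge\theta\cdot\nabla v_\eps(y)+v_\eps(z)-v_\eps(z+\theta).
\]
Optimizing over $\theta$ yields $D_{v_\eps}(z,y)\ge s\norm{\nabla v_\eps(y)-x}-Cs^2-o(1)$, uniformly in $y$ and in $\norm{z-y_0}\le s$. So $M_k=\nabla v_\eps(Y_k)$ satisfies
\[
\limsup_{\eps\downarrow0}\E\norm{M_k-x}\le2Cs+\frac\delta s\,\KL(\xi\mid\nu).
\]
Since $s$ is arbitrary, the left side tends to zero with $\delta$. By \eqref{eq:linear}, the variables $(1+\eps)^jX^\eps_j$, $j\le k$, form a martingale closed by $(1+\eps)^{k+1}M_k$. Doob's inequality now gives, for every $r>0$,
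\[
\lim_{\delta\downarrow0}\limsup_{\eps\downarrow0}P\Big(\max_{j\le\delta/\eps}\norm{X_j^\eps-x}>r\Big)=0.
\]

Together with Step 3, this shows that the chains started at $x$ are tight. Every limit point is continuous, starts at $x$, and is an MLD after time $\delta$ for each $\delta>0$. It therefore solves the martingale problem for $\gen$ started at $x$, which has a unique solution.
\end{proof}

It remains to prove the lemma used in Step 2. The difficulty is that \eqref{eq:locunif} gives only weak convergence of the Hessians $\nabla^2v_\eps$.

\begin{lemma}\label{lem:generator}
Suppose that $\norm{f_\eps}_\infty$ and $\iprod{f_\eps,A_\eps f_\eps}$ stay bounded as $\eps\downarrow0$. Then $\iprod{f_\eps,A_\eps g+\gen g}\to0$ for every $g\in C_c^\infty(\rr^d)$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\Omega)$ take values in $[0,1]$. The nonnegative functions $\Tr\,\nabla^2v_\eps$ converge to $\Tr\,\nabla^2v$ as distributions on $\Omega$, and $\nu_\eps/\nu\to1$ uniformly on the support of $\chi$. Comparing \eqref{eq:trace} with \eqref{eq:stein}, we get
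\begin{equation}\label{eq:tight}
\int(1-\chi)\,\Tr\,\nabla^2v_\eps\,d\nu_\eps\to\int(1-\chi)\,\Tr\,\nabla^2v\,d\nu.
\end{equation}
The limit can be made arbitrarily small by the choice of $\chi$.

We first rule out large jumps. We have
\[
\E\big[e^{\theta\cdot(X-M)/\eps}\mid Y=y\big]=e^{D_{v_\eps}(y+\theta,y)/\eps}.
\]
Take $\theta=\pm se_i$ with $s$ small and fixed, and $y$ in the support of $\chi$. By \eqref{eq:locunif}, $D_{v_\eps}(y+\theta,y)\le Cs^2$ for small $\eps$, with $C$ independent of $s$. So $P(|X_i-M_i|>a\mid Y=y)\le2e^{-sa/(2\eps)}$ for all $a\ge2Cs$. Let $X'$ be a conditionally independent copy of $X$ given $Y$, and put $S=\norm{X-M}+\norm{X'-M}$. The tail bound, \eqref{eq:trace} and \eqref{eq:tight} give
\begin{equation}\label{eq:lindeberg}
\E S^2=O(\eps),\qquad\E[S^2;\,S>r]=o(\eps)\quad\text{for every }r>0.
\end{equation}

Now $-\iprod{f_\eps,A_\eps g}=\eps^{-1}\E[f_\eps(X)(g(X')-g(X))]$, and
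\[
g(X')-g(X)=\nabla g(X)\cdot(X'-X)+\tfrac12(X'-X)^T\nabla^2g(M)(X'-X)+O(S^2\wedge S^3).
\]
By \eqref{eq:lindeberg}, the remainder contributes $o(1)$. By Theorem \ref{thm:chain}(i), the first term contributes $-\iprod{f_\eps,x\cdot\nabla g}+o(1)$. In the second term we may replace $f_\eps(X)$ by $\bar f_\eps(Y)=\E[f_\eps(X)\mid Y]$. Indeed, $\E(f_\eps(X)-\bar f_\eps(Y))^2=\eps\iprod{f_\eps,A_\eps f_\eps}=O(\eps)$. So the error is $O(r)$ on $\{S\le r\}$ by Cauchy--Schwarz, and $o(1)$ on $\{S>r\}$ by \eqref{eq:lindeberg}. Given $Y$, the vector $X'-X$ has mean zero and covariance $2\eps\nabla^2v_\eps(Y)$. Hence the second term contributes $K_\eps+o(1)$, where
\[
K_\eps=\int\bar f_\eps\,\Tr\left[\nabla^2g(\nabla v_\eps)\,\nabla^2v_\eps\right]d\nu_\eps.
\]

The matrix field $H=\nu\,\nabla^2g(\nabla v)$ is smooth and compactly supported in $\Omega$. Use \eqref{eq:locunif}, and \eqref{eq:tight} with $\chi=1$ on the support of $H$, to get
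\[
K_\eps=\int\bar f_\eps\,\Tr[H\nabla^2v_\eps]\,dy+o(1).
\]
Since $\nabla\bar f_\eps=\eps^{-1}\Cov(f_\eps(X),X\mid Y)$, Cauchy--Schwarz and \eqref{eq:trace} show that $\int\norm{\nabla\bar f_\eps}d\nu_\eps$ is bounded. So $\mathrm{div}(\bar f_\eps H)$ is bounded in $L^1(dy)$, and by \eqref{eq:locunif},
\[
\int\bar f_\eps\,\Tr\left[H\nabla^2(v_\eps-v)\right]dy=-\int\mathrm{div}(\bar f_\eps H)\cdot\nabla(v_\eps-v)\,dy\to0.
\]
Put $\zeta=\Tr[(\nabla^2u)^{-1}\nabla^2g]\in C_c^\infty(\rr^d)$, and extend $\zeta\circ\nabla v$ by zero outside $\Omega$. We have shown that
\[
K_\eps=\int\bar f_\eps\,\zeta(\nabla v)\,d\nu+o(1)=\E[f_\eps(X)\,\zeta(\nabla v(Y))]+o(1).
\]
By \eqref{eq:trace} and \eqref{eq:locunif}, $\zeta(\nabla v(Y))-\zeta(X)\to0$ in probability. So $K_\eps=\iprod{f_\eps,\zeta}+o(1)$. Since $\gen g=\zeta-x\cdot\nabla g$, the lemma follows.
\end{proof}

\section{Appendix}

\subsection{Proofs of the preliminary lemmas}

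\begin{proof}[Proof of Lemma \ref{lem:virial}]
By convexity, $(y-y_0)\cdot\nabla F(y)\ge F(y)-F(y_0)$. This gives the first inequality, and it shows that the integrand is bounded below. For a unit vector $\theta$, let $\ell(\theta)\in(0,\infty]$ be the distance from $y_0$ to $\partial\Omega$ in direction $\theta$. In polar coordinates around $y_0$,
\[
d-\int(y-y_0)\cdot\nabla F\,d\nu=\int_{S^{d-1}}\int_0^{\ell(\theta)}\frac{\partial}{\partial r}\left(r^de^{-F(y_0+r\theta)}\right)dr\,d\theta.
\]
If $\ell(\theta)=\infty$, the inner integral is zero, because $F$ grows at least linearly. Otherwise it equals $\ell^de^{-F(y_0+\ell\theta)}\ge0$, because a lower semicontinuous convex function is continuous along this segment. Radial projection from $\partial\Omega$ to the sphere is locally bi-Lipschitz. So the total vanishes exactly when $F$ is essentially continuous.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BL}]
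We follow the transport argument of \cite{Cor}. By the variational formula for entropy, it is enough to show that $\log Z+\int g\,d\eta\le0$, where $Z=\int e^fd\eta$. Since $f$ and $g$ are bounded, we may exhaust $\Omega$ by polytopes. So assume that $\eta$ has been restricted to a compact convex polytope $K\subset\Omega$ and normalized. On $K$ the function $W$ is Lipschitz.

Let $T=\nabla w$ be the Brenier map from $\eta$ to $e^f\eta/Z$, with $w$ convex on $\rr^d$ and $\nabla w\in K$ a.e. Let $\nabla^2w$ be its Alexandrov Hessian. By McCann's change of variables formula \cite{McC}, for a.e.\ $y\in K$,
\[
\begin{split}
\log Z&=f(T(y))-W(T(y))+W(y)+\log\det\nabla^2w(y)\\
&\le-g(y)+\left[\Tr\,\nabla^2w(y)-d-\nabla W(y)\cdot(T(y)-y)\right].
\end{split}
\]
If $w$ is smooth, the integral of the bracket against $\eta$ equals $\int_{\partial K}(T(y)-y)\cdot n\;\eta\,d\mathcal H^{d-1}$, where $n$ is the outer normal. This is nonpositive because $T(y)\in K$. In general, mollify $w$. The gradients stay in $K$ and converge a.e., and the nonnegative Laplacians converge a.e.\ to $\Tr\,\nabla^2w$. By Fatou's lemma the integral of the bracket is again nonpositive, and the claim follows.
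\end{proof}

\end{document}
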